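\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Isolated Clique Theorem\\[0.3em] for Shadows under a Minimum Degree Condition}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1.2em}

\begin{center}
\begin{minipage}{0.92\textwidth}
\small
\noindent\textbf{Abstract.} Let $k>\ell\ge2$ and $t\ge k-1$ be integers. Among the $k$-uniform hypergraphs on $n$ vertices with minimum degree at least $\binom{t}{k-1}$, those with the smallest $\ell$-shadow are called \textit{extremal}. Liu, Lu and Zhang [arXiv:2605.02610] proved that some extremal hypergraph has an isolated copy of $K^k_{t+1}$ once $n>\frac14(t+1)^2\binom{t-1}{\ell-2}+3t+1$. We give a short proof of their theorem, with $2t+1$ in place of $3t+1$. The proof applies a single antilexicographic compression to the union of the cliques through the vertices of least possible degree in the shadow. It uses no auxiliary vertices, no shifting operations and no case analysis of intersecting cliques.
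\end{minipage}
\end{center}

\medskip

\section{Introduction}

Write $[m]=\{1,\dots,m\}$, and write $\binom Xj$ for the family of $j$-element subsets of a finite set $X$. The \textit{$i$-shadow} $\partial_i\mathcal A$ of a family $\mathcal A\subseteq\binom Xj$ consists of the $i$-element subsets of the members of $\mathcal A$.

\begin{definition}
In the antilexicographic order on $\binom{[m]}j$, a set $A$ precedes a set $B$ if the largest element of their symmetric difference lies in $B$. The \emph{compression} $C(\mathcal A)$ of a family $\mathcal A\subseteq\binom{[m]}j$ is the initial segment of this order with $|\mathcal A|$ members.
\end{definition}

Observe that $\binom{[p]}j$ is an initial segment for every $p\le m$. The following classical theorem is the only result that we use without proof.

\begin{theorem}[Kruskal--Katona]\label{KK}
Let $\mathcal A\subseteq\binom{[m]}j$.
\begin{enumerate}
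\item[(i)] \textbf{(Kruskal \cite{Kr}, Katona \cite{Ka})} If $0\le i\le j$ and $\partial_i\mathcal A\subseteq\mathcal B\subseteq\binom{[m]}i$, then $\partial_iC(\mathcal A)\subseteq C(\mathcal B)$.
\item[(ii)] \textbf{(Lov\'asz \cite{Lo}; see also \cite{Ke})} If $1\le i<j\le t$ are integers and $|\mathcal A|\ge\binom tj$, then $|\partial_i\mathcal A|\ge\binom ti$, with equality only if $\mathcal A=\binom Nj$ for some $t$-set $N$.
\end{enumerate}
\end{theorem}

Part (i) rephrases the usual statement that $\partial_iC(\mathcal A)$ is an initial segment with at most $|\partial_i\mathcal A|$ members.

We identify an $\ell$-uniform hypergraph, or \textit{$\ell$-graph}, $G$ with its edge set, so that $|G|$ is its number of edges. As usual, $\deg_G(v)$ counts the edges through $v$, $\delta(G)$ is the minimum degree, and $G[U]$ consists of the edges inside $U$. The \textit{link} of a vertex $v$ is $\{e\setminus\{v\}:v\in e\in G\}$. A \textit{$j$-clique}, or copy of $K_j^\ell$, is a set of $j$ vertices all of whose $\ell$-subsets are edges. It is \textit{isolated} if it contains every edge that meets it.

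F\"uredi and Zhao \cite{FZ} began the study of shadows under a minimum degree condition. They posed the next two problems for $\ell=k-1$, and Liu, Lu and Zhang \cite{LLZ} extended them to all $\ell$. Throughout, $k>\ell\ge2$, $t\ge k-1$ and $n\ge t+1$ are integers.

\begin{problem}[\cite{FZ,LLZ}]\label{shadow}
Minimize $|\partial_\ell\mathcal F|$ over the $k$-graphs $\mathcal F$ on $n$ vertices with $\delta(\mathcal F)\ge\binom t{k-1}$.
\end{problem}

Call an $\ell$-graph \textit{admissible} if each of its vertices lies in at least $\binom t{k-1}$ cliques of size $k$. A vertex of a $(t+1)$-clique always meets this requirement.

\begin{problem}[\cite{FZ,LLZ}]\label{clique}
Minimize $|G|$ over the admissible $\ell$-graphs $G$ on $n$ vertices.
\end{problem}

The minimizers are called \textit{extremal}. The two minima are equal. Indeed, if $\mathcal F$ is as in Problem~\ref{shadow}, then $\partial_\ell\mathcal F$ is admissible. Conversely, if $G$ is admissible, then its family $\mathcal K$ of $k$-cliques satisfies $\delta(\mathcal K)\ge\binom t{k-1}$ and $\partial_\ell\mathcal K\subseteq G$.

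For $k=3$ and $\ell=2$, F\"uredi and Zhao \cite{FZ} found an isolated $K_{t+1}$ in every extremal graph with $n>\frac14(t+1)^2(t+2)$. Liu, Lu and Zhang \cite{LLZ3} lowered this threshold to $O(t^2)$. For general $k$ and $\ell$ they proved the following.

\begin{theorem}[\cite{LLZ}]\label{old}
For $n>\frac14(t+1)^2\binom{t-1}{\ell-2}+3t+1$, some extremal $\ell$-graph for Problem~\ref{clique} has an isolated copy of $K^\ell_{t+1}$.
\end{theorem}

Our aim is a short proof of Theorem~\ref{old}. We start from the same two facts about degrees as \cite{FZ,LLZ}, and we include their proofs. From now on, put $s=t+1$.

Let $G$ be admissible, let $\mathcal K$ be its family of $k$-cliques, and let $v$ be a vertex. The link of $v$ in $\mathcal K$ has at least $\binom t{k-1}$ members, and its $(\ell-1)$-shadow lies in the link of $v$ in $G$. Hence $\deg_G(v)\ge\binom t{\ell-1}$ by Theorem~\ref{KK}(ii). Call $v$ \textit{tight} if equality holds. In that case the two links are $\binom N{k-1}$ and $\binom N{\ell-1}$ for some $t$-set $N$, and each $\ell$-subset of $Q_v=N\cup\{v\}$ lies in a $k$-clique through $v$. Thus
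\begin{equation}\label{tight}
\text{each tight vertex $v$ lies in an $s$-clique $Q_v$ that contains all edges through $v$.}
\end{equation}

The second fact comes from comparison with an example. Given $m\ge s$, write $m=qs+r$ with $0\le r<s$, and split $\{r+1,\dots,m\}$ into $q$ intervals of length $s$. Let $H_m$ be the $\ell$-graph on $[m]$ whose edges are the $\ell$-subsets of these intervals and the $\ell$-subsets of $[s]$. Every vertex of $H_m$ lies in an $s$-clique, so $H_m$ is admissible. If $m\ge2s$, then its last $s$ vertices form an isolated clique.

\begin{lemma}[\cite{FZ,LLZ}]\label{few}
In an extremal $\ell$-graph $G$ for Problem~\ref{clique}, at most $\frac14s^2\binom{t-1}{\ell-2}$ vertices are not tight.
\end{lemma}

\begin{proof}
Write $n=qs+r$ with $0\le r<s$. In $H_n$, only the vertices $r+1,\dots,s$ can have degree above $\binom t{\ell-1}$. The additional edges at such a vertex lie in $[s]$ and meet $[r]$, so there are at most $r\binom{t-1}{\ell-2}$ of them. Since $|G|\le|H_n|$, the number of vertices of $G$ that are not tight is at most
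\[
\sum_v\left(\deg_G(v)-\binom t{\ell-1}\right)\le\sum_v\left(\deg_{H_n}(v)-\binom t{\ell-1}\right)\le(s-r)r\binom{t-1}{\ell-2}\le\frac{s^2}4\binom{t-1}{\ell-2}.\qedhere
\]
\end{proof}

We prove Theorem~\ref{old} in the following slightly stronger form.

\begin{theorem}\label{main}
For $n>\frac14(t+1)^2\binom{t-1}{\ell-2}+2t+1$, some extremal $\ell$-graph for Problem~\ref{clique} has an isolated copy of $K^\ell_{t+1}$.
\end{theorem}

The $k$-cliques of this $\ell$-graph form an extremal $k$-graph for Problem~\ref{shadow}. As $\ell\ge2$, none of them has vertices both inside and outside the isolated clique. This gives the version for shadows.

\begin{theorem}
For $n>\frac14(t+1)^2\binom{t-1}{\ell-2}+2t+1$, some extremal $k$-graph for Problem~\ref{shadow} has an isolated copy of $K^k_{t+1}$.
\end{theorem}

The proof in \cite{LLZ} treats two cliques at a time. It compresses links onto one of them together with $t+1$ auxiliary vertices, and removes those vertices by shifting and a degree estimate. It then needs a separate analysis of intersecting cliques. We keep two ideas from that proof: compressing links, and the observation that a vertex with a large compressed link forms a clique with the first $t+1$ vertices. The new step is to compress inside the union of \emph{all} the cliques $Q_v$, and to replace all the edges within this union by a copy of $H_m$. The union is large enough to hold the compressed links, and it no longer matters how the cliques intersect. A counting argument of Chakraborti and Loh \cite{CL} shows that the replacement does not increase the number of edges.

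\section{A useful construction}

Let $G$ be an $\ell$-graph on $V$, and let $U\subseteq V$ be any set of $m\ge s$ vertices, labeled so that $U=[m]$. For a uniform hypergraph $\mathcal A$ on $V$ and a set $Y\subseteq V\setminus U$, put
\[
\mathcal A(Y)=\{S\subseteq U:Y\cup S\in\mathcal A\}.
\]
Define an $\ell$-graph $G^*$ on $V$ by two rules:
\begin{enumerate}
\item[(i)] \textbf{Replacement:} $G^*[U]=H_m$.
\item[(ii)] \textbf{Compression:} $G^*(Y)=C(G(Y))$ for every $Y\subseteq V\setminus U$ with $1\le|Y|\le\ell$.
\end{enumerate}
Rule (ii) preserves the number of edges not contained in $U$, so
\begin{equation}\label{count}
|G^*|=|G|-|G[U]|+|H_m|.
\end{equation}

\begin{lemma}\label{compress}
If $G$ is admissible, then so is $G^*$.
\end{lemma}

\begin{proof}
Each vertex of $U$ lies in an $s$-clique of $H_m$, so consider $u\in V\setminus U$. The families $G^*(\{u\})$ and $\binom{[s]}{\ell-1}$ are initial segments, so one contains the other. If $G^*(\{u\})\supseteq\binom{[s]}{\ell-1}$, then $[s]\cup\{u\}$ is a clique of $G^*$, and $u$ lies in enough $k$-cliques. We may therefore assume that
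\begin{equation}\label{small}
G^*(\{u\})\subseteq\binom{[s]}{\ell-1}.
\end{equation}

Let $\mathcal K$ be the family of $k$-cliques of $G$, and consider the $k$-sets
\[
Y\cup S,\qquad\text{where } u\in Y\subseteq V\setminus U,\quad |Y|\le k,\quad S\in C(\mathcal K(Y)).
\]
Their number is $\sum_Y|\mathcal K(Y)|=\deg_{\mathcal K}(u)\ge\binom t{k-1}$. It suffices to show that every $\ell$-subset $e$ of such a set $Y\cup S$ is an edge of $G^*$. Put $Z=e\cap Y$ and $i=|e\cap S|=\ell-|Z|$.

Suppose that $Z\ne\emptyset$. The members of $\mathcal K$ are cliques of $G$, so $\partial_i\mathcal K(Y)\subseteq G(Z)$. Theorem~\ref{KK}(i) gives
\[
e\cap S\in\partial_iC(\mathcal K(Y))\subseteq C(G(Z))=G^*(Z),
\]
that is, $e\in G^*$.

Suppose that $Z=\emptyset$. By the previous case, each $(\ell-1)$-subset of $e$ forms an edge of $G^*$ with $u$, and so lies in $[s]$ by \eqref{small}. These subsets cover $e$ because $\ell\ge2$. Hence $e\subseteq[s]$, and $e\in H_m\subseteq G^*$.
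\end{proof}

\section{Proof of Theorem \ref{main}}

To use \eqref{count}, we need to compare $|G[U]|$ with $|H_m|$. Chakraborti and Loh \cite[Proposition~1.1]{CL} proved the analogue of the next lemma for the number of copies of $K_\ell$ in a graph. Their argument also works for $\ell$-graphs, as follows.

\begin{lemma}\label{cover}
Let $H$ be an $\ell$-graph on $m\ge s$ vertices, each of which lies in an $s$-clique. Then $|H|\ge|H_m|$.
\end{lemma}

\begin{proof}
For $0\le a\le s$, let $g(a)=\binom s\ell-\binom{s-a}\ell$. This is the number of edges of an $s$-clique that meet a given set of $a$ of its vertices. Writing $m=qs+r$ with $0\le r<s$, we have $|H_m|=qg(s)+g(r)$.

List the $s$-cliques of $H$, and let $a_i$ be the number of vertices of the $i$th clique that lie in no earlier one. An edge through such a vertex lies in no earlier clique either. Thus $\sum_ia_i=m$ and $|H|\ge\sum_ig(a_i)$.

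The differences $g(a+1)-g(a)=\binom{s-a-1}{\ell-1}$ are nonincreasing in $a$. So if $0<a_i\le a_j<s$ with $i\ne j$, then replacing $(a_i,a_j)$ by $(a_i-1,a_j+1)$ does not increase $\sum_ig(a_i)$. Each such step increases $\sum_ia_i^2$, so after finitely many steps at most one $a_i$ differs from both $0$ and $s$. At that point $\sum_ig(a_i)=qg(s)+g(r)$.
\end{proof}

\medskip
\noindent\textbf{Proof of Theorem \ref{main}.} Let $G$ be an extremal $\ell$-graph on $V$. By Lemma~\ref{few}, it has at least $2t+2=2s$ tight vertices. Let $U$ be the union of the cliques $Q_v$ over all tight vertices $v$, and let $m=|U|\ge2s$. Label $U$ as $[m]$ so that the vertices of $W=\{m-s+1,\dots,m\}$ are all tight, and form $G^*$.

By Lemma~\ref{compress}, $G^*$ is admissible. Lemma~\ref{cover} gives $|G[U]|\ge|H_m|$, so $|G^*|\le|G|$ by \eqref{count}. Hence $G^*$ is extremal.

By \eqref{tight}, every edge of $G$ that meets $W$ lies inside $U$. Thus $G(Y)\subseteq\binom{[m-s]}{\ell-|Y|}$ for every $Y\subseteq V\setminus U$ with $1\le|Y|\le\ell$. The family on the right is an initial segment, so it also contains $C(G(Y))=G^*(Y)$. Therefore every edge of $G^*$ that meets $W$ belongs to $H_m$. Since $m\ge2s$, the set $W$ is an isolated $s$-clique of $H_m$, and hence of $G^*$.\qed

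\section{Conclusion}

Let $f(n)$ be the common minimum in Problems~\ref{shadow} and~\ref{clique}. Adding or deleting an isolated $(t+1)$-clique preserves admissibility, so Theorem~\ref{main} gives
\[
f(n)=f(n-t-1)+\binom{t+1}\ell\qquad\text{for } n>\frac14(t+1)^2\binom{t-1}{\ell-2}+2t+1.
\]

Like Theorem~\ref{old}, our result concerns \emph{some} extremal hypergraph. Liu, Lu and Zhang \cite{LLZ} conjecture that \emph{every} extremal hypergraph has an isolated $(t+1)$-clique once $n/t$ exceeds a constant depending on $k$ and $\ell$. We do not address that conjecture here.

The bound on $n$ was used only to find $2t+2$ tight vertices. Any improvement of Lemma~\ref{few} would therefore lower the threshold by the same amount, which suggests the following question.

\begin{problem}
Fix $k>\ell\ge2$. As a function of $t$, how many vertices of an extremal $\ell$-graph for Problem~\ref{clique} can fail to be tight?
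\end{problem}

\begin{thebibliography}{9}

\bibitem{CL} D. Chakraborti and P.-S. Loh, Extremal graphs with local covering conditions, \emph{SIAM J. Discrete Math.} 34 (2020); arXiv:1909.04873.

\bibitem{FZ} Z. F\"uredi and Y. Zhao, Shadows of 3-uniform hypergraphs under a minimum degree condition, \emph{SIAM J. Discrete Math.} 36(4) (2022).

\bibitem{Ka} G. O. H. Katona, A theorem of finite sets, in \emph{Theory of Graphs (Proc. Colloq., Tihany, 1966)}, Academic Press, New York, 1968, 187--207.

\bibitem{Ke} P. Keevash, Shadows and intersections: stability and new proofs, \emph{Adv. Math.} 218 (2008), 1685--1703.

\bibitem{Kr} J. B. Kruskal, The number of simplices in a complex, in \emph{Mathematical Optimization Techniques}, University of California Press, Berkeley, 1963, 251--278.

\bibitem{LLZ} H. Liu, M. Lu and Y. Zhang, Shadows of uniform hypergraphs under a minimum degree condition, arXiv:2605.02610, 2026.

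\bibitem{LLZ3} H. Liu, M. Lu and Y. Zhang, A quadratic vertex threshold for isolated cliques in the minimum degree Kruskal--Katona problem for 3-uniform hypergraphs, arXiv:2605.02594, 2026.

\bibitem{Lo} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, North-Holland, Amsterdam, 1979, Problem 13.31.

\end{thebibliography}

\end{document}
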